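# A length–area proof of the Iwaniec–Šverák theorem on metric surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Meier and Rajala proved that a non-constant sense-preserving Sobolev map with locally integrable distortion from a metric surface to the plane is continuous, open and discrete. Their proof rests on the uniformization theorem for metric surfaces. We give a short proof of the full theorem that uses only classical measure theory and plane topology. The same method gives their theorem on the Sobolev regularity of the inverse.

## 1. Introduction

A *metric surface* is a metric space $X$ that is homeomorphic to a domain in $\mathbb C$ and has locally finite Hausdorff measure $\mathcal H^2$. We use $\mathcal H^2$ as the reference measure. "Almost every curve" means every curve outside a family of $2$-modulus zero.

Let $f:X\to\mathbb C$. Borel functions $\rho,\lambda:X\to[0,\infty]$ are a *weak upper gradient* and a *weak lower gradient* of $f$, respectively, if
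$$
|f(\gamma(a))-f(\gamma(b))|\le\int_\gamma\rho\,ds,
\qquad
\int_\gamma\lambda\,ds\le \ell(f\circ\gamma)
$$
for almost every rectifiable curve $\gamma:[a,b]\to X$. Here $\ell$ denotes length, and the second inequality is required only when $f\circ\gamma$ is continuous.

The map $f$ is *sense-preserving* if $\deg(y,f,V)\ge1$ whenever $V\Subset X$ is a domain, $f|_{\partial V}$ is continuous, and $y\in f(V)\setminus f(\partial V)$.

**Theorem 1 (Meier–Rajala).** *Let $X$ be a metric surface and let $f:X\to\mathbb C$ be non-constant and sense-preserving. Suppose that $f$ has a weak upper gradient $\rho\in L^2_{\rm loc}(X)$ and a weak lower gradient $\lambda$ such that*
$$
\rho\le K\lambda\quad\text{almost everywhere}
$$
*for some locally integrable $K:X\to[1,\infty)$. Then $f$ is continuous, open and discrete.*

For $f\in N^{1,2}_{\rm loc}(X,\mathbb C)$, take $\rho$ to be the minimal weak upper gradient, $\lambda$ the maximal weak lower gradient of [MR], and $K$ the distortion $K_f$. This gives [MR, Theorem 1.2] with no additional hypothesis.

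### Previous work

For planar domains the theorem is due to Iwaniec and Šverák [IS], who used the Beltrami equation. Later Euclidean proofs [VM, OZ] use integration by parts. Ball's example [B] shows that $K\in L^p_{\rm loc}$ for all $p<1$ is not enough.

For metric surfaces, the only proof I know of is that of [MR]. It uses:

- the weakly quasiconformal uniformization theorem of Ntalampekos and Romney [NR];
- the Sobolev coarea inequality of Meier and Ntalampekos [MN], which also depends on uniformization;
- an area inequality, derived from uniformization, approximate metric differentiability and the area formula;
- a weighted modulus estimate;
- a preliminary proof that $f$ is a local homeomorphism over almost every ray, which is needed to lift paths.

### What is new

The contribution of this paper is a proof that needs none of these five ingredients. It rests on three points.

1. We measure preimages of rays and circles by a weighted length $W$, whose weight is essentially $|f|/\lambda$. Integrating over these level sets produces $\int\rho/\lambda\le\int K$ directly. No Jacobian or change of variables is needed.
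2. Almost every ray can be lifted before $f$ is known to be open or discrete anywhere. The degree provides arcs over the ray, and Moore's triod theorem makes them monotone and disjoint.
3. If $f^{-1}(0)$ contains a non-degenerate continuum, then $W(\{|f|=e^{-t}\})\ge \mathrm{const}/t$ for large $t$. This contradicts integrability in $t$.

From [MR, Proposition 4.2] we keep the idea of bounding the multiplicity logarithmically by lifting rays. Moore's theorem has been applied to level sets of Sobolev functions before, for example in [N, MN]. The final topological step is due to Titus and Young [TY], and we include its proof.

We also need the coarea inequality and continuity theorem for monotone functions of Esmayli, Ikonen and Rajala [EIR]. We prove the required version in Section 4, so no result from the theory of metric surfaces is assumed.

## 2. Classical tools

An *arc* is a homeomorphic image of $[0,1]$. A *triod* is a union of three arcs that share one endpoint and are otherwise disjoint. We use the conventions $1/0=\infty$ and $0\cdot\infty=0$.

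The upper integral $\int^*$ is the infimum of the integrals of measurable majorants. It is countably subadditive and satisfies Fatou's lemma.

**(T1) Eilenberg's inequality** [F, 2.10.25]. If $h:X\to\mathbb R$ is $1$-Lipschitz and $g\ge0$ is Borel, then
$$
\int^*\int_{\{h=s\}}g\,d\mathcal H^1\,ds\le\frac4\pi\int_X g\,d\mathcal H^2 .
$$

**(T2) Continua of finite length** [EH], [AT, §4.4]. A continuum of finite $\mathcal H^1$-measure is a Peano continuum, and hence is arcwise connected and locally arcwise connected. On an arc, arclength measure equals $\mathcal H^1$.

**(T3) Separation** [W, II.5.20], [LW, Lemma 7.1]. If a compact subset of a $2$-sphere or a closed disc separates two points, then one of its components separates them.

**(T4) Continuum or enclosure.** Let $E\subset X$ be closed, $U\Subset X$ open, and $x\in E\cap U$. Then either a continuum in $E\cap\overline U$ joins $x$ to $\partial U$, or there is a domain $V$ with $x\in V\Subset U$ and $\partial V\cap E=\emptyset$.

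Indeed, components and quasicomponents of a compact metric space coincide. So if the first alternative fails, $x$ lies in a compact, relatively open subset of $E\cap\overline U$ that misses $\partial U$. Take for $V$ the $x$-component of a small neighbourhood of this subset.

**(T5) Moore's theorem** [Mo]. Every family of pairwise disjoint triods in the plane is countable.

**(T6) Fuglede's criterion** [HKST, §5.2]. A family of rectifiable curves has modulus zero if and only if some non-negative Borel function $G\in L^2(X)$ has infinite integral over every curve of the family.

We also use the $5r$-covering lemma, Banach's indicatrix formula [F, 2.10.13], and the basic properties of the degree [Ri, I.4]. The degree $\deg(y,f,V)$ depends only on $f|_{\partial V}$. It is constant on each component of $\mathbb C\setminus f(\partial V)$ and vanishes on the unbounded one. For continuous $f$ it is additive in $V$, and non-zero degree implies $y\in f(V)$.

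## 3. Proof of Theorem 1

The following variant of the results of [EIR] is proved in Section 4.

**Proposition 2.** *Let $X$ be a metric surface homeomorphic to the plane, with $\mathcal H^2(X)<\infty$. Let $u:X\to\mathbb R$ have a weak upper gradient $\sigma\in L^2(X)$. Suppose that*
$$
\min_{\partial V}u\le u\le\max_{\partial V}u\quad\text{on }V \tag{1}
$$
*for every domain $V\Subset X$ such that $u|_{\partial V}$ is continuous. Then $u$ is continuous, and for every Borel function $g:X\to[0,\infty]$,*
$$
\int^*\int_{\{u=t\}}g\,d\mathcal H^1\,dt\le c\int_X g\,\sigma\,d\mathcal H^2 , \tag{2}
$$
*where $c$ is an absolute constant.*

Call an open set $O\Subset X$ a *disc* if it is homeomorphic to the plane. All hypotheses of Theorem 1 except non-constancy pass to discs. In §§3.1–3.4 we replace $X$ by a disc. Thus $X$ is homeomorphic to the plane, $\mathcal H^2(X)<\infty$, $\rho\in L^2(X)$ and $K\in L^1(X)$.

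### 3.1. Continuity

Let $V\Subset X$ be a domain with $f|_{\partial V}$ continuous. The degree vanishes on every half-plane that misses $f(\partial V)$. Since $f$ is sense-preserving, such a half-plane also misses $f(V)$. Hence $\operatorname{Re}f$ and $\operatorname{Im}f$ satisfy (1), and $f$ is continuous by Proposition 2.

The properties of the degree now show that, for every domain $V\Subset X$,
$$
f(V)\text{ contains each component of }\mathbb C\setminus f(\partial V)\text{ that it meets.} \tag{3}
$$

### 3.2. A weighted length

By (T6), there is a Borel function $G\ge1+\rho$ in $L^2(X)$ such that both gradient inequalities hold on every rectifiable curve $\gamma$ with $\int_\gamma G\,ds<\infty$. They then hold on all subcurves of $\gamma$ too. So if such a curve is parametrized by arclength, $f\circ\gamma$ is absolutely continuous and
$$
\lambda\circ\gamma\le|(f\circ\gamma)'|\le\rho\circ\gamma\quad\text{almost everywhere.} \tag{4}
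$$

On the open set $Y=\{f\ne0\}$ define
$$
w=|f|\Bigl(G+\frac1\lambda\Bigr),\qquad W(E)=\int_E w\,d\mathcal H^1 .
$$
If $E\subset Y$ is compact and $W(E)<\infty$, then $\mathcal H^1(E)\le\int_E G\,d\mathcal H^1<\infty$.

Let $\gamma\subset Y$ be an arc with $W(\gamma)<\infty$, and choose a continuous branch of $\log f$ along it. By (4), $|(\log f\circ\gamma)'|\ge 1/(w\circ\gamma)$ almost everywhere. The Cauchy–Schwarz inequality gives the **length estimate**
$$
\ell(\gamma)^2\le \ell(\log f\circ\gamma)\,W(\gamma). \tag{5}
$$
In particular, $f$ is not constant on any such arc.

For $t\in\mathbb R$ and $\theta\in[0,2\pi)$, consider the preimages of circles and rays,
$$
C_t=\{|f|=e^{-t}\},\qquad R_\theta=\{x\in Y: f(x)/|f(x)|=e^{i\theta}\}.
$$
They satisfy the **area estimate**
$$
\int^*_{\mathbb R} W(C_t)\,dt<\infty,\qquad \int^*_{[0,2\pi)}W(R_\theta)\,d\theta<\infty. \tag{6}
$$

To prove (6), cover $Y$ by countably many discs $O_j\Subset Y$ such that each $f(O_j)$ lies in a Euclidean disc not containing $0$. On $O_j$, the real and imaginary parts of a branch of $\log f$ have the weak upper gradient $\rho/|f|\in L^2(O_j)$, by (4) and (T6). They also satisfy (1). Indeed, by (3), neither has an extremum over $\overline V$ at a point whose image lies outside $f(\partial V)$.

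Apply (2) to these two functions, with $g=w$ on $O_j\setminus\bigcup_{i<j}O_i$ and $g=0$ elsewhere, and sum over $j$. Each upper integral in (6) is then at most
$$
c\int_Y \frac{w\rho}{|f|}\,d\mathcal H^2\le c\int_X(G\rho+K)\,d\mathcal H^2<\infty .
$$
Here we used that $\rho=0$ almost everywhere on $\{\lambda=0\}$.

### 3.3. Rays

**Lemma 3.** *For every compact $D\subset X$ there is a constant $c_1$ such that, for almost every $\theta$ and all $t\ge1$,*
$$
\#(D\cap C_t\cap R_\theta)\le c_1\,t\,W(R_\theta).
$$

*Proof.* Choose an open set $U$ with $D\subset U\Subset X$. Put $\delta=\operatorname{dist}(D,\partial U)>0$, and choose $M\ge0$ with $|f|\le e^M$ on $\overline U$.

The sets $R_\theta$ are pairwise disjoint. So by (6) and (T5), for almost every $\theta$ we have $W(R_\theta)<\infty$ and $R_\theta$ contains no triod. Fix such a $\theta$. Then:

$(*)$ *If an arc $\alpha\subset R_\theta$ meets an arc $\beta\subset R_\theta$ but misses both endpoints of $\beta$, then $\alpha\subset\beta$.*

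Otherwise we could follow $\alpha$ from a point outside $\beta$ until it first hits $\beta$, and obtain a triod.

*Existence of lifts.* Let $x\in R_\theta\cap U$, and let $E$ be the preimage of the closed ray $\{sf(x):s\ge1\}$. No domain $V\Subset U$ containing $x$ can have $\partial V\cap E=\emptyset$, because by (3) the bounded set $f(V)$ would then contain the whole ray.

By (T4), a continuum in $E\cap\overline U$ therefore joins $x$ to $\partial U$. It has finite length because $W(R_\theta)<\infty$. By (T2), there is an arc $\gamma_x\subset R_\theta$ from $x$ to $\partial U$ with
$$
|f|\ge|f(x)|\quad\text{on }\gamma_x .
$$
We stop $\gamma_x$ at its first point on $\partial U$.

*The function $|f|$ increases strictly along $\gamma_x$.* Suppose that $p$ precedes $q$ on $\gamma_x$ and $|f(p)|>|f(q)|$. Let $\beta$ be the subarc from $x$ to $q$. The arc $\gamma_p$ meets $\beta$ at $p$. It misses $x$ and $q$, because on $\gamma_p$ we have
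$$
|f|\ge|f(p)|>|f(q)|\ge|f(x)|.
$$
By $(*)$, $\gamma_p\subset\beta\setminus\{q\}\subset U$. This is impossible, since $\gamma_p$ reaches $\partial U$. So $|f|$ is non-decreasing along $\gamma_x$. By (5), it is not constant on any subarc.

*The lifts are disjoint.* Let $x\ne x'$ be points of $R_\theta\cap U$ with $f(x)=f(x')$. Strict monotonicity gives $x'\notin\gamma_x$ and $x\notin\gamma_{x'}$. Suppose that the two arcs meet at a point $z\in U$. The subarc of $\gamma_{x'}$ from $x'$ to $z$ misses both endpoints of $\gamma_x$. By $(*)$ it lies in $\gamma_x$, contradicting $x'\notin\gamma_x$. So the arcs can share only their endpoints on $\partial U$.

*Counting.* Let $x\in D\cap C_t\cap R_\theta$. Then $\ell(\gamma_x)\ge\delta$, and monotonicity gives $\ell(\log f\circ\gamma_x)\le t+M$. By (5),
$$
W(\gamma_x)\ge\frac{\delta^2}{t+M}.
$$
By disjointness, the sum of $W(\gamma_x)$ over any finite set of such points $x$ is at most $W(R_\theta)$. The lemma follows with $c_1=(1+M)/\delta^2$. ∎

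### 3.4. Circles

**Lemma 4.** *If $f^{-1}(0)$ contains a non-degenerate continuum $F$, then $f\equiv0$.*

*Proof.* Suppose not. Then the open set $Y$ contains an arc $F'$. Since $X$ is homeomorphic to the plane, we can join two distinct points of $F$ to two distinct points of $F'$ by disjoint arcs $J_1$ and $J_2$. Put $\eta=\operatorname{dist}(J_1,J_2)>0$. Let $D\subset X$ be a closed topological disc containing $F\cup F'\cup J_1\cup J_2$.

Let $t\ge1$ satisfy $e^{-t}<\min_{F'}|f|$ and $W(C_t)<\infty$. The compact set $D\cap C_t$ separates the connected sets $F$ and $F'$ in $D$. By (T3), so does one of its components. This component meets both $J_1$ and $J_2$. By (T2), it contains an arc $\gamma$ with $\ell(\gamma)\ge\eta$.

Along $\gamma$ only the argument of $f$ varies. Banach's indicatrix formula, Lemma 3 and (6) give
$$
\ell(\log f\circ\gamma)=\int_0^{2\pi}\#(\gamma\cap R_\theta)\,d\theta
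\le c_1t\int^*_{[0,2\pi)}W(R_\theta)\,d\theta\le c_2t,
$$
where $c_2\in(0,\infty)$ does not depend on $t$. Now (5) yields
$$
W(C_t)\ge W(\gamma)\ge\frac{\eta^2}{c_2\,t}.
$$
The resulting bound on $W(C_t)$ is trivial when $W(C_t)=\infty$, so it holds for all large $t$. This contradicts (6). ∎

### 3.5. Conclusion

We return to the original surface $X$. By §3.1, $f$ is continuous, and (3) holds for all domains $V\Subset X$.

*No fibre contains a non-degenerate continuum.* Suppose that $f^{-1}(y)$ contains one. By (T4), it contains one that lies in a disc. Lemma 4, applied to $f-y$, shows that $f\equiv y$ on that disc. Hence the interior $Z$ of $f^{-1}(y)$ is non-empty.

Every disc that meets $Z$ contains an arc in $Z$, and so lies in $Z$ by Lemma 4. Thus $Z$ is also closed. Since $X$ is connected, $f$ is constant, a contradiction.

By (T4), every $x\in X$ therefore lies in arbitrarily small domains $V\Subset X$ with $f(x)\notin f(\partial V)$.

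*Openness.* For each such $V$, (3) shows that $f(V)$ contains a neighbourhood of $f(x)$. So $f$ is open.

*Discreteness.* Fix such a $V$ and put $y=f(x)$. Let $x_1,\dots,x_m$ be distinct points of $V\cap f^{-1}(y)$. Surround them by domains $V_j\Subset V$ with disjoint closures and $y\notin f(\partial V_j)$.

The compact set $V\cap f^{-1}(y)$ lies in the open set $V\setminus\bigcup_j\partial V_j$. It therefore meets only finitely many components of that set, and $V_1,\dots,V_m$ are among them. On each of these components $f$ has degree at least $1$ at $y$. Additivity gives $m\le\deg(y,f,V)$. Hence $V\cap f^{-1}(y)$ is finite, and $f$ is discrete. ∎

## 4. Proof of Proposition 2

The plan is to estimate $u$ on metric spheres, apply a covering argument, and deduce continuity from the coarea inequality. This plan comes from [EIR]; see also [R, RR].

By (T6), choose a Borel function $G\ge1+\sigma$ in $L^2(X)$ such that the upper gradient inequality for $u$ and $\sigma$ holds on every rectifiable curve with $\int_\gamma G\,ds<\infty$. If $P$ is a continuum with $\int_PG\,d\mathcal H^1<\infty$, then (T2) shows that
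$$
u|_P\text{ is continuous, and }u(P)\text{ is a compact interval of length at most }\int_P\sigma\,d\mathcal H^1. \tag{7}
$$
Indeed, any two points of $P$ are joined by an arc in $P$. Points close to a given $x\in P$ are joined to $x$ inside $P\cap B(x,\varepsilon)$, and the integral of $\sigma$ over this set tends to $0$ with $\varepsilon$.

Since $u$ is not yet known to be continuous, we use enlarged level sets. Put
$$
u_*(x)=\lim_{r\to0}\inf_{B(x,r)}u,\qquad u^*(x)=\lim_{r\to0}\sup_{B(x,r)}u,\qquad L_t=\{u_*\le t\le u^*\}.
$$
Each $L_t$ is closed and contains $\{u=t\}$. For $E\subset X$, let $T(E)=\{t:L_t\cap E\ne\emptyset\}$, and write $|T(E)|$ for its outer Lebesgue measure. Let $\nu$ be the finite measure $\sigma\,d\mathcal H^2$.

**Step 1: spheres.** Let $A$ be compact and non-empty, and put $h=\operatorname{dist}(\cdot,A)$ and $S_s=\{h=s\}$. Consider $s>0$ such that $\{h\le s\}$ is compact. By (T1), almost every such $s$ satisfies $\int_{S_s}G\,d\mathcal H^1<\infty$. For these $s$ we claim that
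$$
T(\{h<s\})\subset\bigcup_P u(P), \tag{8}
$$
where $P$ ranges over the non-degenerate components of $S_s$. There are only countably many of these, since each has positive length.

Let $z\in L_t$ with $h(z)<s$. In the sphere $X\cup\{\infty\}$, the set $S_s$ separates $z$ from $\infty$. By (T3), so does some component $P$, which must be non-degenerate. The $z$-component $V$ of $X\setminus P$ satisfies $V\Subset X$ and $\partial V\subset P$. By (1) and (7), $u(V)\subset u(P)$. Since $V$ is a neighbourhood of $z$ and $u(P)$ is a compact interval, $t\in u(P)$. This proves (8).

We draw two consequences. First, (7) and (8) give $|T(\{h<s\})|\le\int_{S_s}\sigma\,d\mathcal H^1$. Take $A=\{x\}$ and integrate over $r<s<2r$ using (T1). We obtain
$$
r\,|T(B(x,r))|\le\frac4\pi\,\nu(B(x,2r))\qquad\text{whenever }B(x,2r)\Subset X. \tag{9}
$$

Second,
$$
\text{every }x\in L_t\text{ lies in a non-degenerate continuum contained in }L_t. \tag{10}
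$$
Otherwise (T4) gives a domain $V\Subset X$ containing $x$ with $\partial V\cap L_t=\emptyset$. Take $A=\overline V$. This compact set is disjoint from the closed set $L_t\setminus V$, so $S_s\cap L_t=\emptyset$ for all small $s>0$. But by (8), $u$ takes the value $t$ on $S_s$ for almost every small $s$, a contradiction.

**Step 2: covering.** The measure $\nu$ need not be doubling, so we first add a small measure to it. Fix $\varepsilon>0$. Since $\mathcal H^3(X)=0$, for each $k\ge1$ we can cover $X$ by balls $B(z_{kj},r_{kj})$ with $\sum_jr_{kj}^3<2^{-k}\varepsilon$. With $\delta_z$ denoting the unit mass at $z$, set
$$
\mu=\nu+\sum_{k,j}r_{kj}^3\,\delta_{z_{kj}} .
$$
For every $x$ there are arbitrarily small $r$ with $\mu(B(x,r))\ge r^3$. Hence there are arbitrarily small $r$ with
$$
\mu(B(x,10r))\le10^4\mu(B(x,r)), \tag{11}
$$
since otherwise iteration would give $\mu(B(x,r))=O(r^4)$ as $r\to0$.

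Let $U\subset X$ be open. The $5r$-covering lemma gives countably many disjoint balls $B_i$ of radii $r_i<\varepsilon$ that satisfy (11), with $10B_i\Subset U$ and $U\subset\bigcup_i5B_i$. For every $t$,
$$
\mathcal H^1_{10\varepsilon}(L_t\cap U)\le\sum_i10r_i\,\chi_{T(5B_i)}(t).
$$
Integrate this, and use (9) and (11). With $c=8\cdot10^4/\pi$, we get
$$
\int^*\mathcal H^1_{10\varepsilon}(L_t\cap U)\,dt
\le\frac8\pi\sum_i\nu(10B_i)
\le c\sum_i\mu(B_i)
\le c\,(\nu(U)+\varepsilon).
$$
Letting $\varepsilon\to0$, Fatou's lemma gives $\int^*\mathcal H^1(L_t\cap U)\,dt\le c\,\nu(U)$. By outer regularity of $\nu$, the same holds for every Borel set in place of $U$. Every Borel function $g\ge0$ is a countable sum of non-negative multiples of indicators of Borel sets. Therefore
$$
\int^*\int_{L_t}g\,d\mathcal H^1\,dt\le c\int_X g\,\sigma\,d\mathcal H^2. \tag{12}
$$
This implies (2).

**Step 3: continuity.** For $a<b$, the closed set $E_{a,b}=\{u_*\le a,\ u^*\ge b\}$ lies in $L_t$ for every $t\in[a,b]$. By (12),
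$$
(b-a)\,\mathcal H^1(E_{a,b})\le c\,\nu(E_{a,b})<\infty .
$$
Thus $\mathcal H^2(E_{a,b})=0$, and so $\nu(E_{a,b})=0$. The same inequality now gives $\mathcal H^1(E_{a,b})=0$.

Suppose that $u(x)<u^*(x)$ for some $x$. By (12) with $g=G$, there is $t\in(u(x),u^*(x))$ with $\int_{L_t}G\,d\mathcal H^1<\infty$. Note that $x\in L_t$. By (10), (T2) and (7), $L_t$ contains an arc starting at $x$ along which $u$ is continuous.

Fix $a\in(u(x),t)$. On a short initial subarc we have $u_*\le u<a$, so this subarc lies in $E_{a,t}$. This contradicts $\mathcal H^1(E_{a,t})=0$. Hence $u=u^*$. The same argument for $-u$ gives $u=u_*$, so $u$ is continuous. ∎

## 5. The inverse map

The same estimates give [MR, Theorem 1.3], whose Euclidean predecessor is due to Hencl and Koskela [HK].

**Corollary 5.** *If the map $f$ in Theorem 1 is injective, then $\phi=f^{-1}$ belongs to $N^{1,2}_{\rm loc}(f(X),X)$.*

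*Proof.* By Theorem 1, $f$ is a homeomorphism onto an open set. The claim is local, so we work in the setting of §3.2. Put
$$
w_0=G+\frac1\lambda,\qquad e(t)=\int_{\{\operatorname{Im}f=t\}}w_0\,d\mathcal H^1 .
$$
By (2), $\int^*e(t)\,dt\le c\int_X(G\rho+K)\,d\mathcal H^2<\infty$.

Let $Q\subset f(X)$ be a closed rectangle with sides parallel to the axes. Let $I$ be its horizontal section at a height $t$ with $e(t)<\infty$. For each segment $[p,q]\subset I$, apply (4) and Cauchy–Schwarz on the arc $\phi([p,q])$. This gives
$$
d(\phi(p),\phi(q))^2\le|p-q|\;m([p,q]),\qquad\text{where } m(E)=\int_{\phi(E)}w_0\,d\mathcal H^1 .
$$
The measure $m$ on $I$ has no atoms and has mass at most $e(t)$. Summing over non-overlapping segments and using Cauchy–Schwarz shows that $\phi|_I$ is absolutely continuous. Dividing by $|p-q|^2$ and differentiating $m$ shows that the metric derivative satisfies $\int_I|\partial_1\phi|^2\le e(t)$. Hence $|\partial_1\phi|\in L^2(Q)$. The same argument applies to vertical sections.

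Consequently, for every $1$-Lipschitz $h:X\to\mathbb R$, the function $h\circ\phi$ lies in $W^{1,2}(\operatorname{int}Q)$. Its gradient is bounded by $|\partial_1\phi|+|\partial_2\phi|\in L^2(Q)$, which does not depend on $h$. For continuous maps this is the standard characterization of $N^{1,2}$ [HKST, Chapter 7]. ∎

## References

[AT] L. Ambrosio and P. Tilli, *Topics on Analysis in Metric Spaces*, Oxford University Press, 2004.

[B] J. M. Ball, Global invertibility of Sobolev functions and the interpenetration of matter, *Proc. Roy. Soc. Edinburgh Sect. A* 88 (1981), 315–328.

[EH] S. Eilenberg and O. G. Harrold, Continua of finite linear measure I, *Amer. J. Math.* 65 (1943), 137–146.

[EIR] B. Esmayli, T. Ikonen and K. Rajala, Coarea inequality for monotone functions on metric surfaces, *Trans. Amer. Math. Soc.* 376 (2023), 7377–7406.

[F] H. Federer, *Geometric Measure Theory*, Springer, 1969.

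[HK] S. Hencl and P. Koskela, Regularity of the inverse of a planar Sobolev homeomorphism, *Arch. Ration. Mech. Anal.* 180 (2006), 75–95.

[HKST] J. Heinonen, P. Koskela, N. Shanmugalingam and J. T. Tyson, *Sobolev Spaces on Metric Measure Spaces*, Cambridge University Press, 2015.

[IS] T. Iwaniec and V. Šverák, On mappings with integrable dilatation, *Proc. Amer. Math. Soc.* 118 (1993), 181–188.

[LW] A. Lytchak and S. Wenger, Intrinsic structure of minimal discs in metric spaces, *Geom. Topol.* 22 (2018), 591–644.

[MN] D. Meier and D. Ntalampekos, Lipschitz-volume rigidity and Sobolev coarea inequality for metric surfaces, *J. Geom. Anal.* 34 (2024), Paper No. 128.

[Mo] R. L. Moore, Concerning triods in the plane and the junction points of plane continua, *Proc. Nat. Acad. Sci. USA* 14 (1928), 85–88.

[MR] D. Meier and K. Rajala, Mappings of finite distortion on metric surfaces, *Math. Ann.* 391 (2025), 2479–2507. Numbering follows arXiv:2309.15615.

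[N] D. Ntalampekos, Monotone Sobolev functions in planar domains: level sets and smooth approximation, arXiv:1911.06619.

[NR] D. Ntalampekos and M. Romney, Polyhedral approximation and uniformization for non-length surfaces, arXiv:2206.01128.

[OZ] J. Onninen and X. Zhong, Mappings of finite distortion: a new proof for discreteness and openness, *Proc. Roy. Soc. Edinburgh Sect. A* 138 (2008), 1097–1102.

[R] K. Rajala, Uniformization of two-dimensional metric surfaces, *Invent. Math.* 207 (2017), 1301–1375.

[Ri] S. Rickman, *Quasiregular Mappings*, Springer, 1993.

[RR] K. Rajala and M. Romney, Reciprocal lower bound on modulus of curve families in metric surfaces, *Ann. Acad. Sci. Fenn. Math.* 44 (2019), 681–692.

[TY] C. J. Titus and G. S. Young, The extension of interiority, with some applications, *Trans. Amer. Math. Soc.* 103 (1962), 329–340.

[VM] E. Villamor and J. J. Manfredi, An extension of Reshetnyak's theorem, *Indiana Univ. Math. J.* 47 (1998), 1131–1145.

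[W] R. L. Wilder, *Topology of Manifolds*, American Mathematical Society, 1949.
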